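# Traces of Besov spaces to arbitrary closed subsets of metric measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X,d,\mu)$ be a metric measure space with a uniformly locally doubling measure, and let $\nu$ be a measure carried by a closed set $E\subset X$. For $s\in(0,1)$, $p\in[1,\infty)$ and $q\in(0,\infty]$, we describe the trace-space of $B^s_{p,q}(X)$ to $(E,\nu)$ intrinsically whenever traces exist. No Poincaré inequality and no regularity of $(E,\nu)$ is assumed. For nonatomic $\nu$ we determine exactly when the trace-space equals $L_p(E,\nu)$. Chikalov's limiting trace theorem for Ahlfors–David regular sets is a special case. Finally, we prove that a bounded linear extension operator exists for all $(X,E,\nu)$ if and only if $1<p=q$.

## 1. Introduction

Intrinsic descriptions of traces of Besov spaces usually require the set to be regular or thick, or the functions to be continuous. We remove these requirements for smoothness $s\in(0,1)$.

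Throughout, $(X,d)$ is a complete separable metric space, and $\mu$ is a Borel regular measure that is positive and finite on open balls $B_r(x)$. We assume that $\mu$ is *uniformly locally doubling*: $\mu(B_{2r}(x))\le C_\mu(R)\mu(B_r(x))$ whenever $r\le R$. We fix
$$s\in(0,1),\qquad p\in[1,\infty),\qquad q\in(0,\infty],\qquad \theta:=sp .$$
Let $\langle f\rangle_G$ be the $\mu$-average of $f$ over $G$. Put $A_tf(x)=\langle f\rangle_{B_t(x)}$ and $\overline\Delta_tf(x)=\langle|f-A_tf(x)|\rangle_{B_t(x)}$. The Besov space $\mathbf B=B^s_{p,q}(X)$ is defined by the quasi-norm
$$\|f\|_{\mathbf B}=\|f\|_{L_p(\mu)}+\Big(\int_0^1\big(t^{-s}\|\overline\Delta_tf\|_{L_p(\mu)}\big)^q\,\frac{dt}t\Big)^{1/q},$$
with a supremum if $q=\infty$.

Let $E\subset X$ be closed, and let $\nu\ne0$ be a Borel regular measure, finite on balls, with $\operatorname{supp}\nu\subset E$. A $\nu$-measurable function $\phi$ on $E$ is the *trace* of $f$, written $\phi=\operatorname{Tr}f$, if
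$$\lim_{r\to0}\langle|f-\phi(x)|\rangle_{B_r(x)}=0\qquad\text{for $\nu$-a.e. }x\in E .$$
The trace operator is *well defined* if every $f\in\mathbf B$ has a trace. The *trace-space* $\mathbf T=\operatorname{Tr}\mathbf B$ then carries the quotient quasi-norm. An *extension operator* is a right inverse of $\operatorname{Tr}:\mathbf B\to\mathbf T$. The following questions are posed in [C1, C2, C3].

**Problem 1.1.**

1. Characterize the functions $\phi\in\mathbf T$.
2. Find an intrinsic quasi-norm equivalent to the quotient quasi-norm.
3. Decide whether a bounded extension operator exists, and whether it can be linear.

**Previously known results.**

1. Burenkov and Gol'dman [BG, Go] showed that the trace-space of $B^{(n-m)/p}_{p,1}(\mathbb R^n)$ to $\mathbb R^m$ is $L_p(\mathbb R^m)$. Triebel [T] treated $d$-sets in $\mathbb R^n$ for $q\le1$, and Bricchi [B] treated $h$-sets; see also [CH]. Gulisashvili treated rectifiable sets [Gu1] and, for $p=q=1$, Hausdorff measures on Borel subsets of $\mathbb R^n$ [Gu2].
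2. Chikalov [C1] proved that $B^{\theta/p}_{p,1}(X)|_E=L_p(E,\mathcal H_\theta\lfloor_E)$ if $X$ supports a local weak $(1,p)$-Poincaré inequality and $E$ is Ahlfors–David codimension-$\theta$ regular. In [C2] he showed that in this setting no bounded extension operator is linear if the measure has a nonatomic part.
3. In the nonlimiting range, the problem is solved for regular subsets of metric spaces [SS], and for $d$-thick subsets of $\mathbb R^n$ when $s>(n-d)/p$ [C3]. Arbitrary closed subsets of $\mathbb R^n$ are treated for $s>n/p$ in [J1, Sh]. An approach through atomic decompositions is developed in [J2].
4. For weighted Sobolev spaces on finite trees, uniformly bounded linear extension operators were constructed in [FK] for radially symmetric weights, and recently in [PS] for all weights. We do not use these results.

### 1.1. Main results

For each integer $k\ge0$, let $\{z_v\}_{v\in V_k}$ be a maximal subset of $E$ with mutual distances at least $2^{-k}$. Put $V=\bigsqcup_kV_k$, and
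$$B_v=B_{2^{1-k}}(z_v),\qquad w_v=2^{k\theta}\mu(B_v)\qquad(v\in V_k).$$
For $\lambda:V\to[0,\infty)$, set
$$[\lambda]_k=\Big(\sum_{v\in V_k}\lambda_v^pw_v\Big)^{1/p},\qquad\|\lambda\|=\big\|([\lambda]_k)_{k\ge0}\big\|_{\ell_q},$$
$$h_k=h_k[\lambda]=\sum_{v\in V_k}\lambda_v\chi_{B_v},\qquad H_k=H_k[\lambda]=\sum_{j\ge k}h_j .$$
Let $\Lambda$ be the set of all $\lambda$ with $\|\lambda\|<\infty$.

**Definition 1.2.** We call $\lambda\in\Lambda$ a *majorant* of $\phi$ if there is a $\nu$-null set $N$ such that, for all $x,y\in E\setminus N$ and $k\ge0$,
$$|\phi(x)|\le H_0(x),\qquad|\phi(x)-\phi(y)|\le H_k(x)+H_k(y)\quad\text{if }d(x,y)\le2^{-k}.$$
Let $\mathcal N(\phi)\in[0,\infty]$ be the infimum of $\|\lambda\|$ over all majorants of $\phi$.

This quantity involves only the values of $\phi$, the distances in $E$, and the measures of balls centered on $E$.

**Theorem 1.3 (Trace theorem).** *The trace operator is well defined on $\mathbf B$ if and only if*
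$$H_0[\lambda]<\infty\quad\nu\text{-a.e. for every }\lambda\in\Lambda.\tag{A}$$
*In this case a $\nu$-measurable function $\phi$ belongs to $\mathbf T$ if and only if $\mathcal N(\phi)<\infty$, and $\|\phi\|_{\mathbf T}\approx\mathcal N(\phi)$. The constants depend only on $s,p,q$ and $C_\mu$.*

For the limiting case, define the densities
$$D_k(x)=\frac{2^{-k\theta}\,\nu(B_{2^{-k}}(x))}{\mu(B_{2^{-k}}(x))},\qquad x\in E,\ k\ge0 .$$
We consider three conditions, where $c$ is some positive constant:
$$\sup_{k\ge0}\ \sup_{x\in E}D_k(x)<\infty;\tag{U}$$
$$\limsup_{k\to\infty}\int gD_k\,d\nu\ge c\int g\,d\nu\quad\text{for all nonnegative }g\in L_1(\nu);\tag{L}$$
$$\limsup_{k\to\infty}D_k(x)\ge c\quad\text{for $\nu$-a.e. }x.\tag{L$_1$}$$
Condition (U) is upper codimension-$\theta$ regularity. Equalities of spaces below include equivalence of quasi-norms.

**Theorem 1.4 (The limiting case).**

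1. *If $q\le1$, then $\operatorname{Tr}:\mathbf B\to L_p(\nu)$ is well defined and bounded if and only if* (U) *holds.*
2. *Let $\nu$ be nonatomic. Then $\mathbf T=L_p(\nu)$ if and only if one of the following holds:*
   - *$q\le1$, $q<p$, and* (U) *and* (L) *are satisfied;*
   - *$p=q=1$, and* (U) *and* (L$_1$) *are satisfied.*

   *These conditions are sufficient for every $\nu$, with or without atoms.*

For an Ahlfors–David regular set with its codimension-$\theta$ Hausdorff measure, $D_k\approx1$. This gives the following corollary.

**Corollary 1.5.** *Let $\theta\in(0,p)$, and let $E$ be Ahlfors–David codimension-$\theta$ regular. Then $B^{\theta/p}_{p,q}(X)|_E=L_p(E,\mathcal H_\theta\lfloor_E)$ for every $q\in(0,1]$.*

Thus Theorems 1.3 and 1.4 and Corollary 1.5 of [C1] hold without the Poincaré inequality. Example 5.1 shows that lower regularity is not necessary either, and that (L) and (L$_1$) differ.

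**Theorem 1.6 (Linear extension).**

1. *If $1<p=q<\infty$ and the trace operator is well defined, then there is a linear extension operator whose norm is bounded in terms of $s$, $p$ and $C_\mu$ only.*
2. *For every other pair $(p,q)$ and every $n>sp$, there is a pair $(E,\nu)$ in $X=\mathbb R^n$ for which the trace operator is well defined and has no bounded linear right inverse.*

The functional $\mathcal N$ is an infimum, like the Hajłasz norms, and the operator in Theorem 1.6(1) comes from a compactness argument. We do not obtain closed formulas for them. The necessity in Theorem 1.4(2) fails for atomic measures: take $\nu=\delta_0$ on $\mathbb R$ with $sp>1$.

Majorants are a discrete variant of the fractional Hajłasz gradients of [KYZ], and (A) is a capacitary condition of the kind studied in [N]. The main outside tool is Matoušek's extension theorem for trees [M]. The successive approximation in Section 5 goes back to Gagliardo [Ga] and is also used in [C1]. The separation argument in Section 6 is in the spirit of Maurey [Ma]; see [ER] for a related use of minimax.

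### 1.2. Organization of the paper

- Section 2 contains notation and an estimate for sums of atoms.
- Sections 3 and 4 prove the direct and inverse parts of Theorem 1.3.
- Section 5 proves Theorem 1.4.
- Section 6 proves Theorem 1.6.

## 2. Preliminaries

The constants in $\lesssim$ and $\approx$ depend only on $s,p,q$, $C_\mu$ and the constants in the hypotheses. We abbreviate $\|\cdot\|_{L_p(\mu)}$ to $\|\cdot\|_p$.

We use the following standard consequences of local doubling. Closed balls are compact. Intersecting balls with comparable, bounded radii have comparable measures. For fixed $c\ge1$, the balls $cB_v$, $v\in V_k$, have overlap bounded uniformly in $k$. Hence, by Jensen's inequality and Fubini's theorem,
$$\|h_k\|_p\approx2^{-ks}[\lambda]_k,\qquad\|A_{2^{-k}}u\|_p\lesssim\|u\|_p,\qquad\sum_{v\in V_k}\mu(B_v)\langle|u|\rangle_{cB_v}^p\lesssim\|u\|_p^p.\tag{2.1}$$
The balls $\frac12B_v$, $v\in V_k$, cover $E$. Also, $\|\cdot\|^{\min(1,q)}$ is countably subadditive on $\Lambda$.

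For $v\in V_k$, put
$$\eta_v=\min\{1,(2-2^kd(\cdot,z_v))_+\},\qquad\psi_v=\frac{\eta_v}{\max\{1,\sum_{u\in V_k}\eta_u\}}.$$
These functions vanish outside $B_v$. We have $\sum_{v\in V_k}\psi_v\le1$, with equality on $E$, and
$$\sum_{v\in V_k}|\psi_v(x)-\psi_v(y)|\lesssim2^kd(x,y).\tag{2.2}$$

Given $\lambda\in\Lambda$, define
$$\tilde\lambda_v=\sum_{i=\max(k-3,0)}^k\ \sup_{B_v}h_i,\qquad v\in V_k.\tag{2.3}$$
Among the balls whose levels differ from $k$ by at most three, only boundedly many meet $B_v$, and their weights are comparable to $w_v$. Therefore $\|\tilde\lambda\|\lesssim\|\lambda\|$.

Let $Y$ be a finite-dimensional normed space. Besov quasi-norms, traces and majorants of $Y$-valued functions are defined by the same formulas. We call functions $\alpha_v:X\to Y$ *atoms with coefficients $\lambda$* if, for $v\in V_k$, the function $\alpha_v$ vanishes outside $B_v$, satisfies $|\alpha_v|\le\lambda_v$, and is $2^k\lambda_v$-Lipschitz.

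**Lemma 2.1.** *Let $\alpha_v$ be atoms with coefficients $\lambda\in\Lambda$. Put $f=\sum_v\alpha_v$ where $H_0<\infty$, and $f=0$ elsewhere. Then $H_0\in L_p(\mu)$ and $\|f\|_{\mathbf B}\lesssim\|\lambda\|$, with a constant independent of $Y$. If* (A) *holds, then $\operatorname{Tr}f=f|_E$.*

*Proof.* Put $g_k=\sum_{j\ge0}\min\{1,2^{j-k}\}h_j$ and $\gamma=\min\{s,1-s\}$. By (2.1),
$$2^{ks}\|g_k\|_p\lesssim\sum_j2^{-\gamma|j-k|}[\lambda]_j .$$
Convolution with a geometrically decaying sequence is bounded on $\ell_q$, so
$$\big\|(2^{ks}\|g_k\|_p)_k\big\|_{\ell_q}\lesssim\|\lambda\|.\tag{2.4}$$
Since $g_0=H_0$, we get $\|f\|_p\le\|H_0\|_p\lesssim\|\lambda\|$.

If $d(x,y)\le2^{-k}$ and $v\in V_j$, then
$$|\alpha_v(x)-\alpha_v(y)|\le\min\{1,2^{j-k}\}\lambda_v\big(\chi_{B_v}(x)+\chi_{B_v}(y)\big).$$
Sum over $v$ and average over $y$. For $2^{-k-1}<t\le2^{-k}$ and every $x$ with $H_0(x)<\infty$, this gives
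$$\tfrac12\overline\Delta_tf(x)\le\langle|f-f(x)|\rangle_{B_t(x)}\lesssim g_k(x)+A_{2^{-k}}g_k(x).\tag{2.5}$$
The norm estimate follows from (2.1) and (2.4).

Assume (A). For $\nu$-a.e. $x$ we have $H_0(x)<\infty$, so $g_k(x)\to0$ by dominated convergence. Put $\lambda^*_v=\langle g_k\rangle_{B_v}$ for $v\in V_k$. Then $\lambda^*\in\Lambda$ by (2.1) and (2.4), and $A_{2^{-k}}g_k\lesssim h_k[\lambda^*]$ on $E$. By (A), $h_k[\lambda^*]\to0$ $\nu$-a.e. Thus the right side of (2.5) tends to zero $\nu$-a.e. ∎

## 3. The direct trace theorem

**Lemma 3.1.** *Let $f\in\mathbf B$ and $m_k=A_{2^{-k}}f$. There is $\lambda\in\Lambda$ with $\|\lambda\|\lesssim\|f\|_{\mathbf B}$ such that $|m_0|\le\frac12h_0$ on $E$ and*
$$\overline\Delta_{2^{-k}}f(x)+|m_{k+1}(x)-m_k(x)|+|m_k(y)-m_k(x)|\le\tfrac12h_k(x)\tag{3.1}$$
*for all $k\ge0$ and $x,y\in E$ with $d(x,y)\le2^{-k}$.*

*Proof.* For $v\in V_k$, put $\lambda_v=C\langle|f|\rangle_{2B_v}$ if $k\le3$, and $\lambda_v=C\langle|f-\langle f\rangle_{2B_v}|\rangle_{2B_v}$ if $k\ge4$.

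Given $x$, choose $v\in V_k$ with $x\in\frac12B_v$. All the balls occurring in (3.1) lie in $2B_v$ and have measure comparable to $\mu(2B_v)$. The pointwise estimates follow if $C$ is large.

For $k\le3$, (2.1) gives $[\lambda]_k\lesssim\|f\|_p$. Let $k\ge4$, $t\in[2^{3-k},2^{4-k}]$ and $x'\in B_v$. Then $2B_v\subset B_t(x')$, so $\lambda_v\lesssim\overline\Delta_tf(x')$. Hence $[\lambda]_k\lesssim t^{-s}\|\overline\Delta_tf\|_p$ for all such $t$, and $\|\lambda\|\lesssim\|f\|_{\mathbf B}$. ∎

**Proposition 3.2.** *The trace operator is well defined if and only if* (A) *holds. In this case:*

1. *$\mathcal N(\operatorname{Tr}f)\lesssim\|f\|_{\mathbf B}$ for every $f\in\mathbf B$;*
2. *for every $\lambda\in\Lambda$ there is $f\in\mathbf B$ with $\|f\|_{\mathbf B}\lesssim\|\lambda\|$ and $\operatorname{Tr}f\ge H_0[\lambda]$.*

*Proof.* Assume (A), and take $f$ and $\lambda$ as in Lemma 3.1. If $x\in E$ and $H_0(x)<\infty$, then $\phi(x)=\lim_km_k(x)$ exists and $|\phi(x)-m_k(x)|\le\frac12H_k(x)$. Consequently,
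$$\langle|f-\phi(x)|\rangle_{B_{2^{-k}}(x)}\le H_k(x)\to0 .$$
By doubling, $\phi=\operatorname{Tr}f$. The triangle inequality and Lemma 3.1 show that $\lambda$ is a majorant of $\phi$.

Conversely, let the trace operator be well defined, and let $\lambda\in\Lambda$. By Lemma 2.1, $f=\sum_v\tilde\lambda_v\psi_v$ satisfies $\|f\|_{\mathbf B}\lesssim\|\lambda\|$. The sum over the levels $0,\dots,k$ is continuous, is at most $f$ $\mu$-a.e., and is at least $h_0+\dots+h_k$ on $E$. Thus $\liminf_{r\to0}A_rf(x)\ge H_0(x)$ for every $x\in E$. It follows that $H_0\le\operatorname{Tr}f<\infty$ $\nu$-a.e. ∎

**Remark 3.3.** Assume (A). If $\|\phi_n\|_{\mathbf T}\le2^{-n}$, then the $\phi_n$ have majorants whose sum lies in $\Lambda$. So $\phi_n\to0$ $\nu$-a.e. Hence $\|\cdot\|_{\mathbf T}$ vanishes only at $0$, and each set $\{f:\operatorname{Tr}f=\phi\}$ is closed in $\mathbf B$.

## 4. The inverse trace theorem

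We use the following result.

**Theorem 4.1** (Matoušek [M]). *There is an absolute constant $C$ with the following property. Every $1$-Lipschitz map from a subset of a tree metric space into a Banach space extends to a $C$-Lipschitz map on the whole tree metric space.*

Here a tree metric space is one satisfying the four-point condition. A tree with positive edge lengths is an example, and so is its completion.

For $Y=\mathbb R$, the next theorem completes the proof of Theorem 1.3. The vector-valued form is needed in Section 6.

**Theorem 4.2.** *Assume* (A). *Let $Y$ be a finite-dimensional normed space, and let $\Phi:E\to Y$ have a majorant $\lambda$. Then there is $F:X\to Y$ with $\operatorname{Tr}F=\Phi$ and $\|F\|_{\mathbf B}\lesssim\|\lambda\|$. The constant does not depend on $Y$.*

*Proof.* We may assume $\lambda\ne0$. After adding a positive family of small norm, we may assume that all $\lambda_v>0$. Enlarge the null set $N$ so that $H_0[\tilde\lambda]<\infty$ on $E\setminus N$.

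*Step 1: a tree.* The vertices are the empty sequence $\varnothing$ and all sequences $\sigma=(v_0,\dots,v_k)\in V_0\times\dots\times V_k$. Join $\sigma$ to $(v_0,\dots,v_{k-1})$ by an edge of length $\tilde\lambda_{v_k}$. The completion $\mathcal T$ of this tree contains every infinite sequence $(v_k)$ with $\sum_k\tilde\lambda_{v_k}<\infty$. Let $\rho$ be its metric.

A *chain at* $x\in E\setminus N$ is an infinite sequence $\xi=(v_k)$ with $v_k\in V_k$ and $x\in B_{v_k}$ for all $k$. It belongs to $\mathcal T$, and it determines $x$. By (2.3),
$$\sum_{k\ge m}\tilde\lambda_{v_k}\ge H_{\max(m-3,0)}(x)\qquad(m\ge0).\tag{4.1}$$

Put $a(\varnothing)=0$, and $a(\xi)=\Phi(x)$ for every chain $\xi$ at $x$. We claim that $a$ is $1$-Lipschitz. First, $|\Phi(x)|\le H_0(x)\le\rho(\xi,\varnothing)$.

Next, let $\xi$ and $\xi'$ be chains at $x$ and $y$ that first differ at index $m$. If $m\ge3$, then $x,y\in B_{v_{m-1}}$, so $d(x,y)\le2^{3-m}$. By (4.1),
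$$|\Phi(x)-\Phi(y)|\le H_{m-3}(x)+H_{m-3}(y)\le\rho(\xi,\xi').$$
If $m<3$, the same conclusion follows from $|\Phi|\le H_0$. This proves the claim.

By Theorem 4.1, $a$ extends to a $C$-Lipschitz map $a:\mathcal T\to Y$.

*Step 2: averaging over the tree.* Put $\psi_\varnothing=1$ and $\psi_{(v_0,\dots,v_k)}=\psi_{v_0}\cdots\psi_{v_k}$. For $v\in V_k$, define
$$\alpha_v=\psi_v\sum_{\tau\in V_0\times\dots\times V_{k-1}}\psi_\tau\,\big(a(\tau,v)-a(\tau)\big).$$
We have $|a(\tau,v)-a(\tau)|\le C\tilde\lambda_v$ and $\sum_\tau\psi_\tau\le1$. Changing one factor at a time and using (2.2), we get
$$\sum_\tau|\psi_\tau(x)-\psi_\tau(y)|\le\sum_{j<k}\sum_{u\in V_j}|\psi_u(x)-\psi_u(y)|\lesssim2^kd(x,y).$$
Thus the $\alpha_v$ are atoms with coefficients $C'\tilde\lambda$. By Lemma 2.1, their sum $F$ satisfies $\|F\|_{\mathbf B}\lesssim\|\lambda\|$ and $\operatorname{Tr}F=F|_E$.

*Step 3: the trace identity.* Let $x\in E\setminus N$. Since $\sum_{v\in V_j}\psi_v(x)=1$ for each $j$, the series telescopes:
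$$\sum_{j\le k}\sum_{v\in V_j}\alpha_v(x)=\sum_{\sigma\in V_0\times\dots\times V_k}\psi_\sigma(x)\,a(\sigma).$$
The right side is a convex combination. Each $\sigma$ with $\psi_\sigma(x)>0$ is the beginning of a chain at $x$, so
$$|a(\sigma)-\Phi(x)|\le CH_{k+1}[\tilde\lambda](x).$$
This bound tends to zero as $k\to\infty$. Hence $F(x)=\Phi(x)$. ∎

## 5. The limiting case

In this section we prove Theorem 1.4.

### 5.1. Boundedness of the trace operator

By Proposition 3.2, for any $q$, the operator $\operatorname{Tr}:\mathbf B\to L_p(\nu)$ is well defined and bounded if and only if
$$\|H_0[\lambda]\|_{L_p(\nu)}\lesssim\|\lambda\|\qquad(\lambda\in\Lambda).\tag{5.1}$$
Testing (5.1) on a single index gives $\nu(B_v)\lesssim w_v$, which implies (U).

Conversely, assume (U). Covering $5B_v\cap E$ by boundedly many smaller balls gives $\nu(5B_v)\lesssim w_v$. Hence $\|h_k\|_{L_p(\nu)}\lesssim[\lambda]_k$, and (5.1) follows for $q\le1$. This proves part (1).

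### 5.2. Sufficiency

Assume one of the two alternatives in part (2). The measure $\nu$ may have atoms.

*Step 1: one approximation.* Let $\phi$ be continuous and compactly supported on $E$, with $\|\phi\|_{L_p(\nu)}=1$. Let $K$ be large.

Under (L), choose one level $k\ge K$ with $\int|\phi|^pD_k\,d\nu\ge c/2$, and put $G=\{x\in\operatorname{supp}\phi:D_k(x)\ge c/4\}$. Under (L$_1$), let $G$ be the set of $x\in\operatorname{supp}\phi$ such that $D_k(x)\ge c/4$ for some $k\ge K$. In both cases $\int_G|\phi|^p\,d\nu\gtrsim1$; in the first case this uses (U).

Suppose that $D_k(x)\ge c/4$. Boundedly many balls $\frac12B_v$, $v\in V_k$, meet $B_{2^{-k}}(x)$, and they cover its intersection with $E$. One of them satisfies $\nu(\frac12B_v)\gtrsim w_v$, and then $x\in B_v$.

By the $5r$-covering lemma, there is a family $\mathcal G$ of such indices for which the balls $B_v$ are disjoint, meet $\operatorname{supp}\phi$, and satisfy
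$$G\subset\bigcup_{v\in\mathcal G}5B_v,\qquad\nu(\tfrac12B_v)\approx\nu(5B_v)\approx w_v .$$
All their levels are at least $K$, and under (L) they are all equal. The sum $\sum_{v\in\mathcal G}w_v$ is bounded independently of $K$.

Put $S=\sum_{v\in\mathcal G}|\phi(z_v)|^pw_v$ and $U=\bigcup_{v\in\mathcal G}\frac12B_v$. By uniform continuity, as $K\to\infty$,
$$\int_G|\phi|^p\,d\nu\lesssim S+o(1),\qquad S\lesssim\int_U|\phi|^p\,d\nu+o(1).$$
So for large $K$ we have $S\lesssim1$ and $\int_U|\phi|^p\,d\nu\ge c_1$, where $c_1\in(0,1)$ does not depend on $\phi$.

Let $f=\sum_{v\in\mathcal G}\phi(z_v)\eta_v$. This is a sum of atoms whose coefficients have quasi-norm $S^{1/p}$, because either only one level occurs or $p=q$. Moreover,
$$\|\phi-f\|_{L_p(\nu)}\le\Big\|\phi\Big(1-\sum_{v\in\mathcal G}\eta_v\Big)\Big\|_{L_p(\nu)}+o(1)\le(1-c_1)^{1/p}+o(1).$$

*Step 2: iteration.* By density, there is $\gamma<1$ with the following property. For every $\phi\in L_p(\nu)$ there is a sum of atoms $f$, with coefficients $\|\lambda\|\lesssim\|\phi\|_{L_p(\nu)}$, such that $\|\phi-f\|_{L_p(\nu)}\le\gamma\|\phi\|_{L_p(\nu)}$.

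Apply this to the successive remainders. We obtain $\phi=\sum_nf^{(n)}$ in $L_p(\nu)$, with coefficients $\|\lambda^{(n)}\|\lesssim\gamma^n\|\phi\|_{L_p(\nu)}$. Adding the atoms with the same index gives atoms with coefficients $\sum_n\lambda^{(n)}$. By Lemma 2.1, their sum has trace $\phi$ and quasi-norm $\lesssim\|\phi\|_{L_p(\nu)}$.

### 5.3. Necessity

Let $\nu$ be nonatomic and $\mathbf T=L_p(\nu)$. Then (5.1) and (U) hold.

*Step 1: oscillating data.* Let $g\ge0$ be a simple integrable function, and let $K\ge2$. Partition $\{g>0\}$ into countably many measurable sets of diameter at most $2^{-K}$ on which $g$ is constant. Split each set into two parts of equal measure.

Put $\phi=g^{1/p}$ on one part, $\phi=-g^{1/p}$ on the other, and $\phi=0$ where $g=0$. By Theorem 1.3, $\phi$ has a majorant with $\|\lambda\|^p\lesssim\int g\,d\nu$. For $x,y\notin N$ in opposite parts of the same set,
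$$2g(x)^{1/p}\le H_K(x)+H_K(y).$$
So $H_K\ge g^{1/p}$ a.e. on at least one of the two parts. Therefore
$$\int_{\{H_K\ge g^{1/p}\}}g\,d\nu\ge\frac12\int g\,d\nu.\tag{5.2}$$

*Step 2: $q>1$ is impossible.* Take $g=\chi_F$ with $0<\nu(F)<\infty$. Let $a_k$ be the supremum of $\int_Fh_k[\lambda']\,d\nu$ over all $\lambda'$ with $[\lambda']_k\le1$. By (5.1) and Hölder's inequality, $(a_k)\in\ell_{q'}$, where the conjugate exponent $q'$ is finite. By (5.2),
$$\nu(F)\le2\int_FH_K\,d\nu\lesssim\nu(F)^{1/p}\,\|(a_k)_{k\ge K}\|_{\ell_{q'}}.$$
The right side tends to zero as $K\to\infty$, a contradiction.

*Step 3: $q\le1$ and $q<p$.* If $k\ge2$, $v\in V_k$ and $x\in B_v\cap E$, then $B_v\subset B_{2^{2-k}}(x)$. So $D_{k-2}(x)\gtrsim\nu(B_v)/w_v$. By bounded overlap,
$$\int\frac{h_k^p}{D_{k-2}}\,d\nu\lesssim[\lambda]_k^p.\tag{5.3}$$
Put $b=q/(p-q)$. By (5.2), the inequality $H_K^q\le\sum_{k\ge K}h_k^q$, Hölder's inequality and (5.3),
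$$\frac12\int g\,d\nu\le\sum_{k\ge K}\int h_k^q\,g^{1-q/p}\,d\nu\lesssim\sum_{k\ge K}[\lambda]_k^q\Big(\int gD_{k-2}^b\,d\nu\Big)^{1-q/p}.$$
Since $\|\lambda\|^p\lesssim\int g\,d\nu$ and $K$ is arbitrary,
$$\limsup_{k\to\infty}\int gD_k^b\,d\nu\gtrsim\int g\,d\nu .$$
We may replace $D_k^b$ by $D_k$, using (U) if $b\ge1$ and Jensen's inequality if $b<1$. This is (L) for simple $g$. By (U), it extends to all nonnegative $g\in L_1(\nu)$.

*Step 4: $p=q=1$.* Suppose that $\limsup_kD_k<\varepsilon$ on a set of positive measure. Then there are $K$ and a set $F$ with $0<\nu(F)<\infty$ such that $D_{k-2}\le\varepsilon$ on $F$ for all $k\ge K$. Take $g=\chi_F$. By (5.2) and (5.3),
$$\nu(F)\le2\int_FH_K\,d\nu\lesssim\varepsilon\|\lambda\|\lesssim\varepsilon\,\nu(F).$$
So $\varepsilon\gtrsim1$, which proves (L$_1$). The proof of Theorem 1.4 is complete. ∎

**Example 5.1.** Let $X=\mathbb R$ and $\theta\in(0,1)$. For $I\subset\mathbb N$, let $\nu_I$ be the law of $\sum_{k\in I}\xi_k2^{-k}$, where the $\xi_k$ are independent fair bits. On its support,
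$$D_k\approx2^{-e_I(k)},\qquad e_I(k)=\#(I\cap[1,k])-(1-\theta)k .$$
At each step, $e_I$ rises by $\theta$ or falls by $1-\theta$, as we choose. Build sets $I_1,I_2,\dots$ in stages, designating each of them at infinitely many stages. At stage $t$, the designated sequence $e_{I_j}$ descends to $[0,1]$ and then climbs above $t$, while all the others keep rising.

Each $\nu_{I_j}$ satisfies (U) and (L), although it is not lower regular. Now let $\nu$ be the sum of the measures $\nu_{I_j}$ translated by $3j$. It satisfies (U) and (L$_1$).

Let $g$ be the indicator of the first $M$ pieces. Then $\int g\,d\nu=M$ and $\limsup_k\int gD_k\,d\nu\lesssim1$, because $\max\{e_{I_i}(k),e_{I_j}(k)\}\to\infty$ for $i\ne j$. Thus (L) fails. For this measure, the trace-space of $B^{\theta/p}_{p,q}(\mathbb R)$ is $L_p(\nu)$ if and only if $p=q=1$.

## 6. Linear extension operators

### 6.1. Proof of Theorem 1.6(1)

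Let $1<p=q<\infty$. Let $\mathcal L$ be the convex set of all linear right inverses of $\operatorname{Tr}$, bounded or not.

*Step 1: an estimate on average.* We claim that, for any $\phi_1,\dots,\phi_m\in\mathbf T$, there is $L\in\mathcal L$ with
$$\sum_i\|L\phi_i\|_{\mathbf B}^p\le C_0\sum_i\|\phi_i\|_{\mathbf T}^p,\tag{6.1}$$
where $C_0\ge1$ depends only on $s$, $p$ and $C_\mu$.

Let $Y\subset\ell_p^m$ consist of those $y$ for which $\sum_ic_iy_i=0$ whenever $\sum_ic_i\phi_i=0$ in $\mathbf T$. Then $\Phi=(\phi_1,\dots,\phi_m)$ takes values in $Y$ $\nu$-a.e.

Choose majorants $\lambda^{(i)}$ of $\phi_i$ with $\|\lambda^{(i)}\|\lesssim\|\phi_i\|_{\mathbf T}$, and put
$$\lambda_v=\Big(\sum_i(\lambda_v^{(i)})^p\Big)^{1/p}.$$
By Minkowski's inequality, $\lambda$ is a majorant of $\Phi$. Since $p=q$, we have $\|\lambda\|^p=\sum_i\|\lambda^{(i)}\|^p$.

Theorem 4.2 gives an extension $F=(F_1,\dots,F_m):X\to Y$. Minkowski's inequality also gives $\sum_i(\overline\Delta_tF_i)^p\le(\overline\Delta_tF)^p$. Hence
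$$\sum_i\|F_i\|_{\mathbf B}^p\lesssim\|F\|_{\mathbf B}^p\lesssim\sum_i\|\phi_i\|_{\mathbf T}^p .$$
Because $F$ takes values in $Y$, the assignment $\phi_i\mapsto F_i$ defines a linear map on the span of the $\phi_i$. Extend it to an element of $\mathcal L$ using a Hamel basis. This proves (6.1).

*Step 2: separation.* Let $\|\phi_i\|_{\mathbf T}=1$ for all $i$. The set
$$\{t\in\mathbb R^m:\text{ some }L\in\mathcal L\text{ satisfies }\|L\phi_i\|_{\mathbf B}^p\le t_i\text{ for all }i\}$$
is convex. Suppose that it misses $(-\infty,2C_0)^m$. Then separation gives $\beta_i\ge0$ with $\sum_i\beta_i=1$ such that
$$\sum_i\beta_i\|L\phi_i\|_{\mathbf B}^p\ge2C_0\qquad\text{for all }L\in\mathcal L .$$
This contradicts (6.1) applied to the functions $\beta_i^{1/p}\phi_i$.

Thus, for every finite subset of $\mathbf T$, some $L\in\mathcal L$ satisfies $\|L\phi\|_{\mathbf B}\le C_1\|\phi\|_{\mathbf T}$ on that subset, where $C_1=(2C_0)^{1/p}$.

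*Step 3: compactness.* We first note the standard equivalence
$$\|f\|_{\mathbf B}^p\approx\|f\|_p^p+\sum_{k\ge0}2^{k\theta}\int_X\langle|f-f(x)|^p\rangle_{B_{2^{-k}}(x)}\,d\mu(x).$$
One direction is Jensen's inequality. The other follows from Proposition 3.2 with $(E,\nu)=(X,\mu)$, together with (2.4) and $H_k\le g_k$. Therefore $\mathbf B$ is isomorphic to a closed subspace of an $L_p$-space, and so it is reflexive.

By Remark 3.3, the nonempty bounded convex sets
$$K_\phi=\{f\in\mathbf B:\operatorname{Tr}f=\phi,\ \|f\|_{\mathbf B}\le C_1\|\phi\|_{\mathbf T}\}$$
are closed, hence weakly compact. Each relation $L(a\phi+b\phi')=aL\phi+bL\phi'$ defines a closed subset of the compact space $\prod_{\phi\in\mathbf T}K_\phi$. By Step 2, these subsets have the finite intersection property. Any common point is a linear extension operator of norm at most $C_1$. ∎

### 6.2. Proof of Theorem 1.6(2) for $q\le1$

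Take a self-similar Cantor set of dimension $n-\theta$ in $\mathbb R^n$ with its natural measure. By Corollary 1.5, $\mathbf T=L_p(\nu)$. It remains to apply the next proposition. It extends the main theorem of [C2], where a gliding hump argument is also used.

**Proposition 6.1.** *Let $q\le1$, and let $\nu$ be nonatomic and satisfy* (U). *Then no bounded linear operator $L:L_p(\nu)\to\mathbf B$ satisfies $\operatorname{Tr}\circ L=\operatorname{Id}$.*

*Proof.* Suppose that $L$ exists, and fix a bounded set $F\subset E$ of positive measure. By Lemma 3.1 and (5.1), the linear map
$$Jf=(m_0,\ m_1-m_0,\ m_2-m_1,\dots)|_F$$
is bounded from $\mathbf B$ to $\ell_1(L_1(F,\nu))$.

Let $(\phi_j)$ be a Rademacher sequence on $F$. It is weakly null in $L_p(\nu)$, so $y_j=JL\phi_j$ is weakly null. For fixed $k$, the functionals $\phi\mapsto A_{2^{-k}}(L\phi)(x)$ are bounded uniformly in $x\in F$. By dominated convergence, each coordinate of $y_j$ tends to zero in $L_1(F,\nu)$.

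If $\|y_j\|$ did not tend to zero, a subsequence would be a small perturbation of a sequence with disjoint supports in the $\ell_1$-sum. It would be equivalent to the unit basis of $\ell_1$, and so not weakly null. Hence $\|y_j\|\to0$. But the coordinates of $y_j$ add up to $\phi_j$, so $\|y_j\|\ge\nu(F)$. This is a contradiction. ∎

### 6.3. Proof of Theorem 1.6(2) for $q>1$, $q\ne p$

We use the maximum metric on $\mathbb R^n$, which changes neither $\mathbf B$ nor the traces. A dyadic cube of *level* $l$ has side $2^{-l}$.

*Step 1: the set.* For each $m\ge2$, choose integers $2\le l_0<l_1<k_1<\dots<l_m<k_m$ such that
$$2^{-l_0s}\le m^{-1-1/p},\qquad k_i\ge l_i+2,\qquad2^{nl_i}2^{-k_i(n-\theta)}\approx m.\tag{6.2}$$
This is possible because $0<n-\theta<n$.

To each two-element set $e\subset\{1,\dots,m\}$, assign a unit dyadic cube $R_e$. Choose all these cubes, for all $m$, at mutual distances at least $2$.

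In every level-$l_0$ cube of $R_e$, assign two different dyadic children to the two elements of $e$. Let $R_{e,i}$ be the union of the children assigned to $i\in e$. In every level-$l_i$ cube $Q\subset R_{e,i}$, take the closed level-$k_i$ cube whose lower corner is the center of $Q$. Its concentric double lies inside $Q$. Let $S_{e,i}$ be the union of these small cubes, and let $\chi_{e,i}$ be its indicator.

Let $E$ be the union of all the sets $S_{e,i}$ for all $m$, and let $\nu$ be Lebesgue measure on $E$. Then $E$ is closed, and the trace is the ordinary restriction.

*Step 2: upper bounds.* Fix $m$, and use Lemma 2.1 with nets in the whole of $\mathbb R^n$. One Lipschitz bump equal to $1$ on $R_e$ gives
$$\|\chi_{e,i}+\chi_{e,j}\|_{\mathbf T}\lesssim1\qquad(e=\{i,j\}).\tag{6.3}$$
Consider a sum of distinct terms $\pm\chi_{e,i}$, of which $M_i$ have second index $i$. Place a bump on the double of each small cube. By (6.2),
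$$\Big\|\sum\pm\chi_{e,i}\Big\|_{\mathbf T}\lesssim m^{1/p}\,\big\|(M_i^{1/p})_{i=1}^m\big\|_{\ell_q}.\tag{6.4}$$

*Step 3: a lower bound.* Let $f\in\mathbf B$ equal a constant $c_{e,i}$ a.e. on each $S_{e,i}$, and put $a_e(f)=\langle f\rangle_{R_e}$. We claim that
$$m^{1/p}\,\Big\|\Big(\Big(\sum_{e\ni i}|c_{e,i}-a_e(f)|^p\Big)^{1/p}\Big)_{i=1}^m\Big\|_{\ell_q}\lesssim\|f\|_{\mathbf B}.\tag{6.5}$$

Let $P_l$ denote averaging over the dyadic cubes of level $l$. Put $d_l=P_{l+1}f-P_lf$ and $b_l=2^{ls}\|d_l\|_p$. Since $|d_l|\lesssim\overline\Delta_tf$ for $t\in[2^{1-l},2^{2-l}]$, we have $\|(b_l)_{l\ge2}\|_{\ell_q}\lesssim\|f\|_{\mathbf B}$. Telescoping gives
$$c_{e,i}-a_e(f)=\langle d_{l_0}\rangle_{R_{e,i}}+\sum_{l=l_i}^{k_i-1}\langle d_l\rangle_{S_{e,i}}.$$

The average of $d_l$ over $S_{e,i}$ equals its average over the union of the level-$(l+1)$ cubes containing the small cubes. This union has measure $\approx2^{n(l_i-l)}$. By Hölder's inequality and (6.2),
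$$m^{1/p}\,|\langle d_l\rangle_{S_{e,i}}|\lesssim2^{-(k_i-l)(n-\theta)/p}\,2^{ls}\|d_l\|_{L_p(R_e)}.$$
Similarly, $m^{1/p}|\langle d_{l_0}\rangle_{R_{e,i}}|\lesssim m^{-1}2^{l_0s}\|d_{l_0}\|_{L_p(R_e)}$. The cubes $R_e$ are disjoint, so
$$m^{1/p}\Big(\sum_{e\ni i}|c_{e,i}-a_e(f)|^p\Big)^{1/p}\lesssim\frac{b_{l_0}}m+\max_{l_i\le l<k_i}b_l .$$
The intervals $[l_i,k_i)$ are disjoint, and (6.5) follows.

*Step 4: the contradiction.* Suppose that $L$ is a bounded linear extension operator. By (6.3) and (6.5),
$$|1-a_e(L\chi_{e,i})-a_e(L\chi_{e,j})|\lesssim m^{-1/p}\|L\|\qquad(e=\{i,j\}).$$
For large $m$, each $e$ therefore has an element $i(e)$ with $a_e(L\chi_{e,i(e)})\ge\frac14$. Call this element the *head* of $e$, and the other one the *tail*.

Let $\mathcal F$ be a family of $M$ pairs, and put $\phi=\sum_{e\in\mathcal F}\varepsilon_e\chi_{e,i(e)}$ with signs $\varepsilon_e=\pm1$. The mean of $\sum_{e\in\mathcal F}\varepsilon_ea_e(L\phi)$ over all choices of signs is at least $M/4$. So for some choice, Hölder's inequality gives
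$$\|(a_e(L\phi))_{e\in\mathcal F}\|_{\ell_r}\ge\tfrac14M^{1/r}\qquad\text{for all }r\in[1,\infty].$$
For $e\in\mathcal F$, the function $L\phi$ vanishes on the set $S_{e,j}$ attached to the tail $j$ of $e$.

There are $m(m-1)/2$ pairs. Hence some family with $M\ge(m-1)/2$ has a common head, and some family with $M\ge(m-1)/2$ has a common tail.

- With a common head, the tails are distinct. Then (6.4) and (6.5) give $M^{1/q}\lesssim\|L\|\,M^{1/p}$.
- With a common tail, the heads are distinct. Then (6.4) and (6.5) give $M^{1/p}\lesssim\|L\|\,M^{1/q}$.

Thus $\|L\|\gtrsim m^{|1/p-1/q|}$ for all large $m$. This is impossible, since $p\ne q$. ∎

## References

[B] M. Bricchi, *Tailored Besov spaces and h-sets*, Math. Nachr. 263/264 (2004), 36–52.

[BG] V. I. Burenkov, M. L. Gol'dman, *On the extension of functions from $L_p$*, Trudy Mat. Inst. Steklov. 150 (1979), 31–51.

[CH] A. Caetano, D. Haroske, *Traces for Besov spaces on fractal h-sets and dichotomy results*, arXiv:1501.02493.

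[C1] A. Y. Chikalov, *Traces of Besov spaces to regular subsets of metric measure spaces: the limiting case*, arXiv:2606.29396.

[C2] A. Y. Chikalov, *On the linearity of extension operators for traces of Besov spaces on metric measure spaces: the limiting case*, arXiv:2607.11604.

[C3] A. Y. Chikalov, *Traces of Besov and Lizorkin–Triebel spaces to thick subsets of $\mathbb R^n$*, arXiv:2609.19520.

[ER] M. Englert, H. Räcke, *Oblivious routing for the $L_p$-norm*, Proc. FOCS 2009.

[FK] C. Fefferman, B. Klartag, *Linear extension operators for Sobolev spaces on radially-symmetric binary trees*, arXiv:2301.13792.

[Ga] E. Gagliardo, *Caratterizzazioni delle tracce sulla frontiera relative ad alcune classi di funzioni in $n$ variabili*, Rend. Sem. Mat. Univ. Padova 27 (1957), 284–305.

[Go] M. L. Gol'dman, *On the extension of functions from $L_p(\mathbb R^m)$ to a space of higher dimension*, Math. Notes 25 (1979), 266–270.

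[Gu1] A. B. Gulisashvili, *Traces of differentiable functions on subsets of Euclidean space*, Zap. Nauchn. Sem. LOMI 149 (1986), 52–66.

[Gu2] A. B. Gulisashvili, *Traces of functions belonging to Sobolev and Besov spaces and extensions from subsets of Euclidean space*, Zap. Nauchn. Sem. LOMI 157 (1987), 137–145.

[J1] A. Jonsson, *Besov spaces on closed subsets of $\mathbb R^n$*, Trans. Amer. Math. Soc. 341 (1994), 355–370.

[J2] A. Jonsson, *Besov spaces on closed sets by means of atomic decomposition*, Complex Var. Elliptic Equ. 54 (2009).

[KYZ] P. Koskela, D. Yang, Y. Zhou, *Pointwise characterizations of Besov and Triebel–Lizorkin spaces and quasiconformal mappings*, Adv. Math. 226 (2011).

[M] J. Matoušek, *Extension of Lipschitz mappings on metric trees*, Comment. Math. Univ. Carolin. 31 (1990), 99–104.

[Ma] B. Maurey, *Théorèmes de factorisation pour les opérateurs linéaires à valeurs dans les espaces $L^p$*, Astérisque 11 (1974).

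[N] Yu. V. Netrusov, *Sets of singularities of functions in spaces of Besov and Lizorkin–Triebel type*, Trudy Mat. Inst. Steklov. 187 (1989), 162–177.

[PS] *Planar Sobolev extension and trace*, arXiv:2612.16956.

[SS] E. Saksman, T. Soto, *Traces of Besov, Triebel–Lizorkin and Sobolev spaces on metric spaces*, Anal. Geom. Metr. Spaces 5 (2017), 98–115.

[Sh] P. Shvartsman, *Sobolev $W^1_p$-spaces on closed subsets of $\mathbb R^n$*, arXiv:0806.2430.

[T] H. Triebel, *Fractals and Spectra*, Birkhäuser, 1997.
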